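# The Complexity of Bisimilarity for Generalised Regular Expressions

Claude

*Autonomous unpublished manuscript*

**Summary.** Bisimilarity of generalised regular expressions is known to be decidable for every non-deterministic functor. We classify its complexity. According to simple conditions on the functor, the problem is PSPACE-complete, coNP-complete, P-complete, or in NL. We also extend decidability to functors with weights in arbitrary computable commutative monoids, whose expressions may denote infinite-state systems. For finite monoids and rational weights, polynomial space still suffices.

## 1 Introduction

Silva, Bonsangue and Rutten [SBR10] associate a language of expressions with every *non-deterministic functor*. These languages cover streams, automata, Mealy machines, labelled transition systems, and nested combinations of them. The main theorem of Chapter 3 of Caltais' thesis [Cal13, Section 3.4], also published in [BCG+13], is a decision procedure for the bisimilarity of such expressions. It builds a bisimulation from derivatives, and it terminates because every expression denotes a finite coalgebra.

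Chapter 6 of the thesis leaves two questions about this theorem. The first is its complexity, conjectured to be close to that of classical regular expressions. The second is its extension to quantitative systems.

### 1.1 Aim and approach

We answer both questions. The conjectured bound, PSPACE, holds for every non-deterministic functor, and we determine the functors for which it is tight.

The approach rests on one observation. The sum of expressions merges deterministic successors, which may create exponentially many states. It never merges the elements of a powerset, so only polynomially many states occur below powersets. Partition refinement on these few states reduces bisimilarity to polynomially many equivalence tests for a succinctly given Moore machine.

### 1.2 Outline

Section 2 fixes notation and Section 3 gives the reduction to Moore machines. Section 4 proves the classification, Section 5 treats weights, and Section 6 concludes. The contributions are listed below.

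| Contribution | Statement |
|---|---|
| Reduction to Moore machines | Theorem 3.3 |
| Classification for all non-deterministic functors | Theorem 4.1 |
| Decidability for all computable commutative monoids | Theorem 5.1 |
| PSPACE for finite monoids and rational weights | Theorem 5.2 |

### 1.3 Related work

To our knowledge, decidability was the best result covering all non-deterministic functors. The later generic language of [DMSW18] has no sum operator, and generic partition refinement [DMSW17] takes explicitly given finite coalgebras as input.

For some individual functors, upper bounds follow from classical results. Equivalence of non-deterministic automata is PSPACE-complete [MS72], and coNP-complete over one letter [SM73]. Bisimilarity of finite transition systems is P-complete [KS90, BGS92].

The general hardness results do not transfer directly, because an expression is only a tree with back edges. The translation of classical regular expressions in [SBR10] is exponential on $(a+b)\cdots(a+b)$, and bisimilarity of trees is in logarithmic space [GGL18]. Our PSPACE and P lower bounds therefore need additional encodings. The coNP lower bound uses the prime cycles of [SM73].

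Weighted expressions were introduced in [SBBR11], for a class of functors restricted so that expressions denote finite coalgebras. We impose no such restriction.

We use the generalised powerset construction [SBBR13], bisimulation up to congruence [BP13, BKK17], and the dimension argument for weighted automata [Sch61, Tze92]. Termination by an ascending chain condition is a known method, see for example [BDSW17]. Rédei's theorem, which supplies that condition here, is applied to automata learning in [BLS26].

## 2 Preliminaries

### 2.1 Functors

A *weighted functor* on sets is given by the grammar

$$G ::= \mathsf{Id}\mid M\mid G\times G\mid G^A\mid G\boxplus G\mid M_\omega^G ,$$

where $M$ is a commutative monoid and $A$ is a finite non-empty set. The sum is $X\boxplus Y=X\uplus Y\uplus\{\bot,\top\}$, with injections $\kappa_1,\kappa_2$. The set $M_\omega^F(X)$ consists of the finitely supported functions $F(X)\to M$. A map $h$ acts on it by applying $F(h)$ to the support and adding the weights of elements that become equal.

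The functor is *non-deterministic* if its constants are finite join-semilattices and $M_\omega$ is used only with the two-element semilattice. In that case $M_\omega$ is the finite powerset $\mathcal P$. This is the class of [SBR10, Cal13].

If $X$ has a constant $0$ and a binary operation $+$, then so does $F(X)$. They are given on $X$ and on $M$, and are pointwise on products, exponents and $M_\omega^F(X)$. On a sum, $0=\bot$ is neutral, $\top$ is absorbing, and

$$\kappa_i(u)+\kappa_i(u')=\kappa_i(u+u'),\qquad \kappa_1(u)+\kappa_2(u')=\kappa_2(u')+\kappa_1(u)=\top .$$

These are the operations Empty and Plus of [SBR10]. If $h$ preserves $0$ and $+$, so does $F(h)$. If $X$ is a commutative monoid, so is $F(X)$.

Weighted functors preserve injections and have final coalgebras. We write $\sim$ for behavioural equivalence, which is bisimilarity for non-deterministic functors [Rut00]. Homomorphisms preserve and reflect $\sim$.

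An equivalence $R$ on a coalgebra $(X,c)$, with quotient map $\pi_R$, is *stable* if $x\,R\,y$ implies $G(\pi_R)(c(x))=G(\pi_R)(c(y))$. The relation $\sim$ is the greatest stable equivalence.

### 2.2 Expressions

Fix $G\neq\mathsf{Id}$; for $G=\mathsf{Id}$ all states are equivalent. Expressions are typed by the subterms $F$ of $G$. A closed expression of type $F$ has a derivative in $F(\mathsf{Exp}_G)$, where $\mathsf{Exp}_G$ is the set of closed expressions of type $G$, with $0=\underline\emptyset$ and $+=\oplus$.

| Type | Expressions | Derivative $\delta$ |
|---|---|---|
| any | $\underline\emptyset$, $\ \varepsilon\oplus\varepsilon'$ | $0$, $\ \delta\varepsilon+\delta\varepsilon'$ |
| $M$ | $m$ | $m$ |
| $F_1\times F_2$ | $l\langle\varepsilon\rangle$, $\ r\langle\varepsilon\rangle$ | $(\delta\varepsilon,0)$, $\ (0,\delta\varepsilon)$ |
| $F^A$ | $a(\varepsilon)$ | $\delta\varepsilon$ at $a$, and $0$ elsewhere |
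| $F_1\boxplus F_2$ | $l[\varepsilon]$, $\ r[\varepsilon]$ | $\kappa_1(\delta\varepsilon)$, $\ \kappa_2(\delta\varepsilon)$ |
| $M_\omega^F$ | $m\cdot\varepsilon$ | weight $m$ at $\delta\varepsilon$, and $0$ elsewhere |
| $G$ | $x$, $\ \mu x.\gamma$ | $\delta(\mu x.\gamma)=\delta(\gamma[\mu x.\gamma/x])$ |

An expression of type $\mathsf{Id}$ is an expression of type $G$, and at type $\mathsf{Id}$ we put $\delta\varepsilon=\varepsilon$. For $\mathcal P$, one writes $\{\varepsilon\}$ for $1\cdot\varepsilon$. Bodies $\gamma$ are *guarded*: no variable is reached from the root of $\gamma$ through $\oplus$ and $\mu$ alone.

This makes $(\mathsf{Exp}_G,\delta)$ a $G$-coalgebra. The problem $\mathrm{Bisim}(G)$ asks whether two expressions, written as terms, satisfy $\varepsilon_1\sim\varepsilon_2$. Hardness refers to logarithmic-space reductions.

### 2.3 Shapes and directions

We view $G$ as a syntax tree, with each $F^A$ expanded into a product of $|A|$ copies of $F$. A node is *exposed* if it is not strictly below an $M_\omega$ node.

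**Definition 2.1.** A *direction* is an exposed leaf $\mathsf{Id}$. A *shape* is an element of $G(1)$, and the shape of $u\in G(X)$ is its image in $G(1)$.

The exposed nodes *present* in $u$, and the components $u|_p$ at these nodes, are defined from the top down. The root is present. All children of a present product are present. The $i$-th child of a present sum $s$ is present if $u|_s$ has the form $\kappa_i(\cdot)$.

We say that $u$ *blocks* $p$ if, for some present sum $s$ strictly above $p$, the component $u|_s$ is $\top$ or uses the injection leading away from $p$.

**Lemma 2.2.** *Let $X$ be a commutative monoid, let $u=u_1+\dots+u_k$ in $G(X)$, and let $p$ be exposed.*

*(a) If $p$ is present in $u$, then no $u_i$ blocks $p$, and $u|_p$ is the sum of the $u_i|_p$ over those $i$ for which $p$ is present in $u_i$. If $p$ lies below a sum node, there is at least one such $i$.*

*(b) If $p$ is present in some $u_i$ and no $u_j$ blocks it, then $p$ is present in $u$.*

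*Proof.* We use induction on the depth of $p$. The root and the children of products are immediate. For a child of a sum node, note that a sum of elements has the form $\kappa_j(\cdot)$ exactly when every summand is $\bot$ or $\kappa_j(\cdot)$, and at least one is of the latter form. Its argument is then the sum of the arguments. □

## 3 From expressions to Moore machines

Let $Q$ be the set of occurrences of subexpressions of type $G$ in the inputs $\varepsilon_1,\varepsilon_2$, and let $n=|Q|$. We identify $q\in Q$ with its unit vector in $\mathbb N^Q$.

Define $d(q)\in G(\mathbb N^Q)$ by running the clauses for $\delta$ on $q$, with three changes:

- $\mu x.\gamma$ is replaced by $\gamma$;
- a variable is replaced by the body of its binder;
- on reaching an occurrence $q'$ at type $\mathsf{Id}$, we return $q'$.

By guardedness, no variable is unfolded during the unfolding of another. The computation therefore takes polynomially many steps. Extend $d$ to a monoid homomorphism $d:\mathbb N^Q\to G(\mathbb N^Q)$.

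**Lemma 3.1.** *$\varepsilon_1\sim\varepsilon_2$ if and only if their root occurrences are equivalent in the coalgebra $(\mathbb N^Q,d)$.*

*Proof.* Let $T$ be the set of terms over $Q$ built with $0$ and $+$. The same recursion defines $d_T(q)\in G(T)$, and we extend $d_T$ to $T$ so that it preserves $0$ and $+$.

Let $\hat q$ be the closed expression obtained from $q$ by repeatedly replacing free variables by their binders. Consider the maps $f:T\to\mathsf{Exp}_G$ and $g:T\to\mathbb N^Q$ that preserve $0$ and $+$, with $f(q)=\hat q$ and $g(q)=q$.

Induction on the recursion gives $G(f)(d_T(q))=\delta(\hat q)$ and $G(g)(d_T(q))=d(q)$. All the maps involved preserve $0$ and $+$, so $f$ and $g$ are coalgebra homomorphisms. Both preserve and reflect $\sim$. □

Let $K\subseteq\mathbb N^Q$ consist of $0$ and of all vectors occurring at a non-exposed leaf $\mathsf{Id}$ in some $d(q)$. We call these vectors *anchors*. There are polynomially many.

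Write $G(X)=H(X,X)$, where the first argument of $H$ is used at directions and the second at the other leaves $\mathsf{Id}$. Addition in $M_\omega^F(X)$ creates no new elements of the support. Hence

$$d(v)\in H(\mathbb N^Q,K)\qquad\text{for every }v\in\mathbb N^Q .$$

**Definition 3.2.** Let $E$ be an equivalence on $K$. The *Moore machine of $E$* has state set $\mathbb N^Q$ and the following structure.

- The output is $o_E(v)=H(!,\pi_E)(d(v))\in H(1,K/E)$, where $!$ is the map to $1$. The map $o_E$ is additive.
- A direction is *enabled* at $v$ if it is present in $d(v)$. This is determined by $o_E(v)$.
- For a direction $p$, the map $t_p:\mathbb N^Q\to\mathbb N^Q$ is additive. It sends $q$ to $d(q)|_p$ if $p$ is present in $d(q)$, and to $0$ otherwise.

A *Moore bisimulation* is a relation in which related states have equal outputs, and related $t_p$-successors for every enabled $p$. The greatest one is denoted by $\approx_E$.

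By Lemma 2.2(a), $d(v)|_p=t_p(v)$ whenever $p$ is enabled at $v$. Call a word $w$ of directions *enabled from $v$* if its letters are enabled one after another, and write $t_wv$ for the state reached. Then

$$v\not\approx_E v'\iff o_E(t_wv)\neq o_E(t_wv')\text{ for some $w$ enabled from $v$.}\tag{1}$$

The equivalence $\approx_E$ is monotone in $E$, since $o_{E'}$ factors through $o_E$ when $E\subseteq E'$.

**Theorem 3.3.** *Put $E_0=K^2$ and $E_{i+1}={\approx_{E_i}}\cap K^2$. This sequence decreases and reaches its limit $E_*$ within $|K|$ steps. On $\mathbb N^Q$ we have ${\sim}={\approx_{E_*}}$.*

*Proof.* The first claim follows from monotonicity.

Let $R$ be an equivalence on $\mathbb N^Q$ and put $E=R\cap K^2$. The map $K/E\to\mathbb N^Q/R$ is injective, and $H$ preserves injections. Moreover, an element of $H(X,Y)$ is determined by its image in $H(1,Y)$ together with its components at the present directions. Thus $G(\pi_R)(d(v))=G(\pi_R)(d(v'))$ holds exactly when $o_E(v)=o_E(v')$ and $t_p(v)\,R\,t_p(v')$ for all enabled $p$. In other words, $R$ is stable if and only if it is a Moore bisimulation for $R\cap K^2$.

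Taking $R={\sim}$ gives ${\sim}\subseteq{\approx_{\sim\cap K^2}}$. By induction and monotonicity, ${\sim}\cap K^2\subseteq E_i$ for all $i$, and so ${\sim}\subseteq{\approx_{E_*}}$.

Conversely, $R={\approx_{E_*}}$ satisfies $R\cap K^2=E_*$. It is therefore stable, and contained in $\sim$. □

Deciding $\mathrm{Bisim}(G)$ thus takes polynomially many tests of the form $v\approx_E v'$.

## 4 The complexity of bisimilarity

In this section $G$ is non-deterministic, so $G(1)$ is a finite semilattice. If $|G(1)|=1$, all expressions are bisimilar. We assume from now on that $|G(1)|\ge2$.

Call $G$ *branching* if two distinct directions are present in a common shape. Call it *rigid* if it is not branching and each direction is present in exactly one shape.

**Theorem 4.1.** *The problem $\mathrm{Bisim}(G)$ is*

*(a) PSPACE-complete, if $G$ is branching;*

*(b) coNP-complete, if $G$ is neither branching nor rigid;*

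*(c) P-complete, if $G$ is rigid and $\mathsf{Id}$ occurs below $\mathcal P$;*

*(d) in NL, if $G$ is rigid and $\mathsf{Id}$ does not occur below $\mathcal P$.*

**Example 4.2.** Let $|A|,|B|\ge2$.

- Case (a) contains deterministic automata $2\times\mathsf{Id}^A$, Mealy machines $(B\times\mathsf{Id})^A$, partial automata $(1\boxplus\mathsf{Id})^A$, and the mixed type $\mathsf{Id}^A\times\mathcal P\mathsf{Id}$.
- Case (b) contains streams $B\times\mathsf{Id}$, and also $\mathsf{Id}\times\mathcal P\mathsf{Id}$.
- Case (c) contains $(\mathcal P\mathsf{Id})^A$, $1\boxplus(\mathcal P\mathsf{Id})^A$ and $\mathcal P(2\times\mathsf{Id}^A)$.
- Case (d) contains $1\boxplus\mathsf{Id}$ and $\mathsf{Id}\boxplus\mathsf{Id}$.

### 4.1 Upper bounds

The monoid $H(1,K/E)$ is idempotent. So $o_E(v)$ depends only on the support of $v$, as does the support of $t_p(v)$. We may therefore take the states of the Moore machines to be subsets $S\subseteq Q$. Outputs and successors are computable, and outputs comparable, in polynomial time.

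Suppose that $G$ is not branching. Then the least common ancestor of two distinct directions is a sum node. Consequently:

$$\text{an element in which one direction is present blocks all other directions.}\tag{2}$$

Put $t(S)=\bigcup_p t_p(S)$, and regard $t$ as a directed graph on $Q$. If $p$ is enabled at $S$, then (2) and Lemma 2.2(a) give $t_p(S)=t(S)$. Call $S$ *halting* if no direction is enabled at it. The run from $S$ is $S,t(S),t^2(S),\dots$, up to the first halting set.

Runs may visit exponentially many sets. The next lemma shows that those which halt do so early.

**Lemma 4.3.** *Suppose that $G$ is not branching. If some $t^k(S)$ is halting, then this happens for some $k\le n^2$.*

*Proof.* A direction with no sum above it is always enabled, and then no set is halting. So assume that every direction has a sum above it. Then $\emptyset$ is halting.

Call $(q,q')$ *bad* if some direction is present in $d(q)$ and blocked by $d(q')$. A set containing both members of a bad pair is halting, by (2) and Lemma 2.2(a).

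Let $t^k(S)$ be halting. If it contains a bad pair, that pair is reachable from $S\times S$ in the product graph on $Q\times Q$. A shortest such path has length less than $n^2$, which proves the claim.

Otherwise, by Lemma 2.2(b), no direction is present in any $d(q)$ with $q\in t^k(S)$. Then $t^{k+1}(S)=\emptyset$, so no cycle is reachable from $S$. Hence $t^n(S)=\emptyset$, which is halting. □

**Lemma 4.4.** *Given $E,S,S'$, the test $S\not\approx_E S'$ is in PSPACE. It is in NP if $G$ is not branching, and in P if $G$ is rigid.*

*Proof.* For the first claim, guess the word in (1) letter by letter, storing only the two current sets. Savitch's theorem applies.

Suppose that $G$ is not branching. Simulate both runs for $k=0,\dots,n^2$. If the outputs differ, then $S\not\approx_E S'$. If the runs halt with no difference having appeared, then $S\approx_E S'$.

In the remaining case neither run ever halts, by Lemma 4.3. Then $S\not\approx_E S'$ exactly when $o_E(t^kS)\ne o_E(t^kS')$ for some $k<4^n$. Guess $k$ in binary, and compute both sets by repeated squaring of the Boolean matrix of $t$. This gives NP.

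Now let $G$ be rigid. We show that in the remaining case always $S\approx_E S'$.

No $\mathcal P$ node is present in the unique shape containing a direction $p$. Otherwise, switching its component between empty and non-empty would give a second such shape. Hence the output of a non-halting set is determined by its enabled direction.

Since $|G(1)|\ge2$, every direction lies below a sum. By Lemma 2.2(a) and (2), the direction enabled at a non-halting set $U$ is present in some $d(q)$ with $q\in U$, and no other direction is.

If the two runs ever had different outputs, some pair $(q,q')$ carrying different directions would therefore be reachable from $S\times S'$ in the product graph. It would be reachable in fewer than $n^2$ steps, and the simulation would have found a difference. □

*Proof of the upper bounds in Theorem 4.1.* Cases (a) and (c) follow from Lemma 3.1, Theorem 3.3 and Lemma 4.4.

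For (b), we give certificates of non-bisimilarity. A certificate contains a chain of equivalences $K^2=D_0\supseteq\dots\supseteq D_m$ with $m\le|K|$. For each pair in $D_i\setminus D_{i+1}$, it contains an NP witness that this pair is not in $\approx_{D_i}$. Finally, it contains a witness that the input pair is not in $\approx_{D_m}$.

For non-bisimilar inputs, the chain $D_i=E_i$ gives a certificate. Conversely, every certificate satisfies $E_*\subseteq D_i$ for all $i$. Indeed, if $E_*\subseteq D_i$, then $E_*\subseteq{\approx_{E_*}}\subseteq{\approx_{D_i}}$, so no pair of $E_*$ can be removed. The input pair is therefore not in ${\approx_{E_*}}={\sim}$.

For (d), outputs are just shapes, and one simulation of length $n^2$ decides the problem. The shape of $d(q)$ and the edges of $t$ are computable in logarithmic space. This is because the recursion for $d$ passes through boundedly many nested typed constructors, and between them it only takes joins, which for shapes lie in fixed finite semilattices.

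For $k\le n^2$, the test $q\in t^k(S)$ is in NL. The simulation thus runs in logarithmic space with an NL oracle. By the Immerman–Szelepcsényi theorem, it is in NL. □

### 4.2 Lower bounds

By the soundness theorem of [SBR10], $\oplus$ preserves $\sim$, and modulo $\sim$ it is associative, commutative and idempotent with unit $\underline\emptyset$. Thus $\Omega=\mathsf{Exp}_G/{\sim}$ is a semilattice, and $\delta$ induces an injective semilattice homomorphism $\bar\delta:\Omega\to G(\Omega)$.

For a leaf $p$ labelled $\mathsf{Id}$, let $p(\varepsilon)$ be $\varepsilon$ wrapped in the constructors along the path from the root of $G$ to $p$. If $p$ is a direction, the shape of $\delta(p(\varepsilon))$ is the least shape in which $p$ is present.

Each shape $\sigma$ has a closed expression $\underline\sigma$ whose image under $\bar\delta$ has shape $\sigma$ and has $0$ at every leaf $\mathsf{Id}$. It is built by induction on the functor, using $l[\underline\emptyset]\oplus r[\underline\emptyset]$ for $\top$.

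A *diagram* is a finite forest with additional back edges, each leading from a vertex to one of its ancestors or to itself. Every vertex $u$ carries a shape $\sigma_u$. Every edge leaving $u$ is labelled by a direction present in $\sigma_u$. Define

$$\varepsilon_u=\mu x_u.\ \underline{\sigma_u}\oplus\bigoplus_{u\xrightarrow{p}u'}p(\theta),$$

where $\theta=\varepsilon_{u'}$ for a tree edge and $\theta=x_{u'}$ for a back edge. The expressions of the roots are closed, and have linearly many symbols in total.

A diagram also defines a Moore machine on sets of vertices. The output of $S$ is $\sigma(S)=\sum_{u\in S}\sigma_u$. For each $p$ present in $\sigma(S)$, the next state is the set of $p$-successors of $S$.

**Lemma 4.5.** *For sets $S,S'$ of roots, $\bigoplus_{u\in S}\varepsilon_u\sim\bigoplus_{u\in S'}\varepsilon_u$ if and only if $S$ and $S'$ are Moore bisimilar.*

*Proof.* Make the sets of vertices a $G$-coalgebra as follows. Send $S$ to the element of shape $\sigma(S)$ with the set of $p$-successors at each present direction $p$, and with $\emptyset$ at all other leaves $\mathsf{Id}$. Behavioural equivalence in this coalgebra is Moore bisimilarity.

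Map $S$ to the sum in $\Omega$ of the closed forms $\hat\varepsilon_u$, for $u\in S$. Unfolding $\mu x_u$ once shows that this map commutes with the coalgebra structures on singletons. By Lemma 2.2(a) it does so on all sets. It is therefore a homomorphism. □

*Proof of hardness in Theorem 4.1(a).* Take two directions present in a common shape $\sigma$, and name them $\mathtt 0$ and $\mathtt 1$. We may assume $\sigma\ne0$. For if both are present in the shape $0$, they are present in every shape.

Give all vertices the shape $\sigma$. A set then has output $\sigma$ if it is non-empty, and $0$ otherwise. So two sets are Moore bisimilar exactly when they have the same language $L(S)$ of labels of paths starting in them.

We reduce from universality of non-deterministic automata over $\{\mathtt0,\mathtt1\}$, which is PSPACE-complete [MS72]. Let the automaton have states $0,\dots,m$, with $0$ initial.

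The first tree has a spine $z_0\xrightarrow{\mathtt0}z_1\xrightarrow{\mathtt0}\cdots\xrightarrow{\mathtt0}z_m$, to which we add:

- for each transition $i\xrightarrow{a}j$, a fresh path from $z_i$ to $z_0$ labelled $\mathtt{10}\,a\,\mathtt0^{m-j}$, whose last edge is a back edge;
- for each final state $i$, a fresh path from $z_i$ labelled $\mathtt{11}$.

Put $c(a)=\mathtt{10}\,a\,\mathtt0^m$, and extend $c$ to words. Reading $c(a)$ from $z_i$ forces the choice of a transition $i\xrightarrow{a}j$, a return to $z_0$, and $j$ steps along the spine. It thus leads exactly to the vertices $z_j$ with $i\xrightarrow{a}j$. Hence $c(w)\mathtt{11}\in L(z_0)$ if and only if $w$ is accepted.

The second tree has a root $y$, two cycles through $y$ labelled $c(\mathtt0)$ and $c(\mathtt1)$, and a path from $y$ labelled $\mathtt{11}$. So $L(y)$ is the set of prefixes of the words $c(w)\mathtt{11}$.

Since $L(z_0)$ is prefix-closed, the automaton is universal exactly when $L(y)\subseteq L(z_0)$. By Lemma 4.5, this is equivalent to $\varepsilon_{z_0}\oplus\varepsilon_y\sim\varepsilon_{z_0}$. □

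*Proof of hardness in Theorem 4.1(b).* Some direction $p$ is present in two shapes. Let $\sigma_0$ be the least such shape and let $\sigma_1>\sigma_0$ be another.

Take a 3-CNF formula with at least one clause, and let $r_1,r_2,\dots$ be the primes. Following [SM73], read $k\in\mathbb N$ as the assignment that makes variable $i$ true when $r_i$ divides $k$. Every assignment arises in this way.

For each clause, build a cycle of $p$-edges whose length is the product of the primes of its variables. This length is polynomial. The vertex at distance $k$ from the root has shape $\sigma_1$ if $k$ falsifies the clause, and $\sigma_0$ otherwise.

The set of these roots has output $\sigma_1$ after $k$ steps exactly when $k$ falsifies the formula. By Lemma 4.5, the sum of their expressions is bisimilar to $\mu x.\,\underline{\sigma_1}\oplus p(x)$ if and only if the formula is unsatisfiable. □

*Proof of hardness in Theorem 4.1(c).* Let $p$ be a leaf $\mathsf{Id}$ below $\mathcal P$, and let $s$ be the topmost $\mathcal P$ node above it. Put

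$$\mathsf{set}(\theta_1,\dots,\theta_k)=p(\theta_1)\oplus\dots\oplus p(\theta_k),\qquad\mathsf{set}()=\underline\emptyset .$$

For $k\ge1$, the image of this expression under $\bar\delta$ has at $s$ a set $\{f(\theta_1),\dots,f(\theta_k)\}$, where $f$ is injective on $\Omega$. Outside $s$, the image is independent of $k$ and of the $\theta_i$. For $k=0$, the node $s$ is absent or holds the empty set.

It follows that two $\mathsf{set}$ expressions are bisimilar exactly when they have the same members up to $\sim$. Define

$$\mathsf{pair}(\theta,\theta')=\mathsf{set}(\mathsf{set}(\theta),\mathsf{set}(\theta,\theta')),\qquad \mathsf{next}(\theta)=\mathsf{set}(\mathsf{set}(),\mathsf{set}(\theta)).$$

Both operations are injective on $\Omega$; the first is Kuratowski's pair. Their ranges are disjoint, since a pair has no empty member.

We reduce from the monotone circuit value problem, which is P-complete [Gol77]. Number the gates $1,\dots,m$ in topological order, with $m$ the output. For gate $i$ we define an expression $g_i$, the expression $y_i=x_i\oplus\mathsf{set}(g_i)$, and a list $B_i$:

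| Gate $i$ | $g_i$ | $B_i$ |
|---|---|---|
| false | $\mathsf{pair}(\underline\emptyset,\underline\emptyset)$ | empty |
| true | $\mathsf{pair}(\underline\emptyset,\underline\emptyset)$ | $g_i$ |
| $j\wedge k$ | $\mathsf{pair}(x_j,x_k)$ | $\mathsf{pair}(y_j,y_k)$ |
| $j\vee k$ | $\mathsf{pair}(x_j,x_k)$ | $\mathsf{pair}(y_j,x_k),\ \mathsf{pair}(x_j,y_k)$ |

Each of these has boundedly many symbols, because $g_i$ never mentions a $y_j$. Put

$$\theta_i=\mu x_i.\ \mathsf{set}(\mathsf{next}(\theta_{i+1}),B_i)\qquad(1\le i\le m).$$

Let $\varepsilon$ be $\theta_1$ with $\theta_{m+1}=x_m$, and let $\varepsilon'$ be $\theta_1$ with $\theta_{m+1}=y_m$. Both are closed and guarded, and have $O(m)$ symbols. Write $\xi_i,\eta_i\in\Omega$ for the closed forms of $x_i,y_i$ in $\varepsilon$, and $\xi'_i,\eta'_i$ for those in $\varepsilon'$.

We have $\eta'_i=\xi'_i$ exactly when the value of $g_i$ is already a member of $\xi'_i$. Being a pair, it can only match a member of $B_i$. The table and induction on $i$ now give

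$$\eta'_i=\xi'_i\iff\text{gate $i$ is true.}\tag{3}$$

Suppose that $\varepsilon\sim\varepsilon'$, that is, $\xi_1=\xi_1'$. Each $\xi_i$ and each $\xi_i'$ has exactly one member of the form $\mathsf{next}(\cdot)$. Following these members gives $\xi_i=\xi'_i$ for all $i\le m$, and finally $\xi_m=\eta'_m$. Hence $\xi'_m=\eta'_m$, and the output is true by (3).

Conversely, suppose that the output is true. By (3), both $\xi$ and $\xi'$ solve the system $x_i=\mathsf{set}(\mathsf{next}(x_{i+1}),B_i)$, with $x_{m+1}$ read as $x_m$.

Consider any term built from the $x_i$ with $\mathsf{set}$ and $\oplus$. One use of the equations rewrites it as $\mathsf{set}(\tau_1,\dots,\tau_k)$, with the same terms $\tau_j$ for both solutions. So the pairs of values of such terms under $\xi$ and $\xi'$ form a bisimulation. In particular $\varepsilon\sim\varepsilon'$. □

This completes the proof of Theorem 4.1.

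## 5 Deciding equivalence of weighted expressions

We return to arbitrary weighted functors, for which expressions need not denote finite coalgebras. For $G=\mathbb N\times\mathsf{Id}$, the expression $\mu x.\,l\langle1\rangle\oplus r\langle x\oplus x\rangle$ denotes the stream $1,2,4,8,\dots$. The termination argument of [Cal13] is thus unavailable, but Theorem 3.3 still applies.

We use Rédei's theorem [Réd65]: *every ascending chain of congruences on the monoid $\mathbb N^n$ is eventually constant.*

**Theorem 5.1.** *Let $G$ be a weighted functor in whose monoids addition is computable and equality is decidable. Then $\mathrm{Bisim}(G)$ is decidable.*

*Proof.* By Theorem 3.3 it suffices to decide $v\approx_E v'$. Let $R_k$ be the finite set of pairs $(t_wv,t_wv')$ with $|w|\le k$ and $w$ enabled from $v$. Let $C_k$ be the monoid congruence generated by $R_k$; it is recursively enumerable, uniformly in $k$.

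Search in parallel for one of the following:

1. a pair with different outputs in some $R_k$;
2. an index $k$ such that all pairs in $R_k$ have equal outputs and $R_{k+1}\subseteq C_k$.

By Rédei's theorem, one of the searches succeeds. In the first case $v\not\approx_E v'$, by (1). In the second case we show that $C=C_k$ is a Moore bisimulation, which gives $v\approx_Ev'$.

Let $C'$ consist of the pairs $(y,y')$ with equal outputs such that $t_p(y)\,C\,t_p(y')$ for every $p$ enabled at $y$. This is an equivalence containing $R_k$. If it is invariant under translation, then it is a congruence, and $C\subseteq C'$ follows as required.

So let $(y,y')\in C'$ and $z\in\mathbb N^Q$. Additivity gives $o_E(y+z)=o_E(y'+z)$. Let $p$ be enabled at $y+z$, and hence at $y'+z$.

If $p$ is enabled at $y$, then $t_p(y+z)\,C\,t_p(y'+z)$, by additivity of $t_p$.

Otherwise $p$ is enabled at neither $y$ nor $y'$. By Lemma 2.2(a), no $d(q)$ with $q$ in the support of $y$ or $y'$ blocks $p$. By Lemma 2.2(b), $p$ is then present in none of these $d(q)$. So $t_p(y)=t_p(y')=0$, and $t_p(y+z)=t_p(y'+z)$. □

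**Theorem 5.2.** *Suppose that each monoid in the weighted functor $G$ is finite or is a submonoid of $(\mathbb Q,+)$, with weights written in binary. Then $\mathrm{Bisim}(G)$ is in PSPACE.*

*Proof.* By Theorem 3.3 and Savitch's theorem, it suffices to recognise $v\not\approx_Ev'$ in non-deterministic polynomial space.

The *pattern* of a vector $y$ records which sum nodes are present in $d(y)$, and which of $\bot,\top,\kappa_1,\kappa_2$ each of them carries. It depends only on the support of $y$.

The rest of the output is described by polynomially many *coordinates*. There is one for each exposed constant leaf. For each exposed node $M_\omega^F$, there is one for each element of $F(K/E)$ that occurs in the support at that node of some $o_E(q)$.

Let $\omega_c(q)$ be the value of $o_E(q)$ at coordinate $c$, or $0$ if the node of $c$ is absent. These values are computable in polynomial time. By Lemma 2.2(a), whenever the node of $c$ is present in $d(y)$, the value of $o_E(y)$ at $c$ is $\omega_c(y)=\sum_q y(q)\,\omega_c(q)$.

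By (1), we must find a word $w$ enabled from $v$ such that one of the following holds:

- the patterns of $t_wv$ and $t_wv'$ differ;
- for some $c$ whose node is present in $d(t_wv)$, we have $\omega_c(t_wv)\neq\omega_c(t_wv')$.

We guess $w$ letter by letter, keeping track of both supports. This suffices to check enabledness and to compare patterns.

For a coordinate in a finite monoid $M$, fix $N\ge1$ with $2N\cdot m=N\cdot m$ for all $m\in M$. It is enough to maintain both vectors over the finite semiring obtained from $\mathbb N$ by identifying $N$ with $2N$.

For a rational coordinate $c$, clear denominators and put $\Delta(w)=\omega_c(t_wv)-\omega_c(t_wv')\in\mathbb Z$. We first bound the length of a witness.

For $S\subseteq Q$, let $V_S^k\subseteq\mathbb Q^{2n}$ be the span of the pairs $(t_wv,t_wv')$ such that $|w|\le k$, the word $w$ is enabled from $v$, and $t_wv$ has support $S$. These spaces grow with $k$.

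The space $V_S^{k+1}$ is spanned by $V_S^0$ and the images $(t_p\times t_p)(V_U^k)$. Here $(U,p)$ ranges over the pairs for which $p$ is enabled at support $U$ and leads to support $S$. So once the family $(V_S^k)_S$ is unchanged in one step, it remains unchanged. Its total dimension is at most $2n2^n$.

The presence of the node of $c$ depends only on $S$, and $\Delta$ is given by a linear functional on $\mathbb Q^{2n}$. Hence, if there is a witness with $\Delta(w)\neq0$, there is one with $|w|\le2n2^n$.

For such a witness, $|\Delta(w)|<2^L$, where $L$ is at most exponential in a polynomial of the input size. Then $\Delta(w)$ has fewer than $L$ distinct prime divisors, so one of the first $L$ primes does not divide it. That prime has $O(\log L)$ bits.

We therefore guess a modulus with polynomially many bits, and maintain both vectors modulo it. We accept if the node of $c$ is present and $\Delta(w)$ is non-zero modulo the guessed number. Acceptance is always correct, and some guess is accepted whenever a witness exists. □

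## 6 Discussion

Theorem 4.1 strengthens the decidability theorem of [Cal13, BCG+13] to a complexity classification, and confirms the bound conjectured there. Nesting powersets with deterministic branching never takes the problem beyond PSPACE. Outside the branching case the problem is in coNP, and for rigid functors it is in P.

Theorems 5.1 and 5.2 extend the decision procedure to weighted expressions, including those with no finite model. The bound of Theorem 5.2 is optimal for its class, which contains all branching non-deterministic functors.

Two refinements remain open. We have not classified case (d) below NL, and the proof of Theorem 5.1 gives no complexity bound for general monoids.
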